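\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=408pt,textheight=658pt]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathbb M^{n\times n}_{\rm sym}}
\newcommand{\EE}{\mathrm E}
\newcommand{\DD}{\mathrm D}
\newcommand{\A}{\mathrm A}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\VH}{\mathcal V_{\mathcal H}}
\newcommand{\hn}{\mathcal H^{n-1}}
\newcommand{\dod}{\partial_D\Omega}
\newcommand{\don}{\partial_N\Omega}
\newcommand{\OD}{\Omega_D}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\wt}{\widetilde}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\diver}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
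\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Energetic solutions for geomaterials: a short proof]{A short proof of
the existence of energetic solutions for a plasticity--damage model for
geomaterials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Crismale's existence theorem for energetic solutions
of the Marigo--Kazymyrenko model, in which pressure-sensitive plasticity is
coupled with an $H^1$ damage field through a degenerate hardening term. The
original proof combines a blow-up, capacitary estimates and compactness in
$GSBD$. We replace all three by one lemma on the product of a Sobolev function
and a symmetric gradient, which follows from one-dimensional compactness and
the theorem of Vitali. The result is obtained in full, in every dimension and
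with mixed boundary conditions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Soils, rocks and concrete deform permanently when their grains, or the lips of
their microcracks, slide against each other. Unlike the plastic flow of metals,
this process is sensitive to pressure and changes the volume. At small strains
it is described by splitting the symmetric gradient of the displacement
$u\colon\Omega\to\R^n$ into an elastic and a plastic part,
\[
\EE u=e+p,
\]
and by prescribing a closed convex set $K$ of admissible stresses. For
geomaterials $K$ is typically an unbounded cone, such as that of
Drucker--Prager.

In the model of Marigo and Kazymyrenko \cite{MK}, an associative flow rule is
coupled with a damage variable $\alpha\in[0,1]$, which decreases in time and
controls a kinematical hardening. With a gradient term for the damage, the
internal energy is
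\begin{equation}\label{F}
\F(\alpha,e,p):=\QQ(e)+D(\alpha)+\|\nabla\alpha\|_2^2+\tQ(\alpha,p).
\end{equation}
Here $\QQ$ is the elastic energy, $D$ accounts for the growth of damage, and
$\tQ(\alpha,p)$ is formally $\int_\Omega\C_1(\alpha)p:p\dd x$. The tensor
$\C_1$ vanishes at $\alpha=0$ and blows up at $\alpha=1$. Thus the sound
material is elastic, while the fully damaged material is perfectly plastic, and
there $p$ may be a singular measure.

Crismale \cite[Theorem~1.1]{Cri22} proved that this model has energetic
solutions in the sense of \cite{MT,MR}. The purpose of this paper is to give a
simpler proof of that theorem, which we now state. The notation and the
assumptions are collected in Section~\ref{sec2}.

\begin{thm}\label{main}
Assume \eqref{BC}, \eqref{D}, \eqref{C}, \eqref{C1}, \eqref{K}, \eqref{Load},
\eqref{SL} and \eqref{IC}. Then there is a map
\[
(\alpha,u,e,p)\colon[0,T]\to H^1(\Omega;[0,1])\times BD(\Omega)\times
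L^2(\Omega;\M)\times M_b(\Omega\cup\dod;\M),
\]
equal to $(\alpha_0,u_0,e_0,p_0)$ at $t=0$, with the following properties.
\begin{itemize}
\item[(qs0)] $\alpha(t)\le\alpha(s)$ a.e.\ in $\Omega$ whenever $s\le t$.
\item[(qs1)] For every $t$ we have $(u(t),e(t),p(t))\in\A(w(t))$ and
\[
\F(\alpha(t),e(t),p(t))-\langle\LL(t),u(t)\rangle\le
\F(\beta,\eta,q)-\langle\LL(t),v\rangle+\HH(q-p(t))
\]
for all $\beta\in H^1(\Omega)$ with $0\le\beta\le\alpha(t)$ and all
$(v,\eta,q)\in\A(w(t))$.
\item[(qs2)] The map $p$ has bounded variation and, for every $t$,
\begin{multline*}
\F(\alpha(t),e(t),p(t))-\langle\LL(t),u(t)\rangle+\VH(p;0,t)
=\F(\alpha_0,e_0,p_0)-\langle\LL(0),u_0\rangle\\
+\int_0^t\big\{\langle\C e,\EE\dot w\rangle-\langle\dot\LL,u\rangle
-\langle\LL,\dot w\rangle\big\}\dd s.
\end{multline*}
\end{itemize}
Moreover, at every $t$ outside a countable set, the maps $\alpha$, $u$, $e$,
$p$ and $\sqrt{\C_1(\alpha)}\,p$ are continuous in the norms of $H^1$, $BD$,
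$L^2$, $M_b$ and $L^2$, respectively.
\end{thm}

The difficulty is that $H^1$ does not embed into the continuous functions, so
that $\alpha$ is not in duality with the measure $p$. For a related model, in
which the damage acts on the yield surface, this is avoided in \cite{Cri16} by
taking $\alpha\in W^{1,r}$ with $r>n$; the exponents $r=n$ and $r>1$ are
studied in \cite{CO18,CO20}. For the present model the difficulty disappears if
a term in $\nabla p$ is added to the energy, as in \cite{CaCr}.

In \cite{Cri22} the lower semicontinuity of $\tQ$ is obtained by a blow-up. The
rescaled damage fields converge uniformly off a set of small capacity. An
estimate of Lahti enlarges this set to one of small perimeter, whose boundary
is treated as a crack, and the compactness theorem in $GSBD$ \cite{DM13,ChCr}
identifies the limit of the plastic strains. A separate slicing argument deals
with the singular part of $p$. The capacitary and $GSBD$ arguments are then
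used a second time for the stability condition.

We replace these steps by Lemma~\ref{key}: the product $\phi(\alpha_k)\EE u_k$
passes to the weak limit as soon as it is bounded in $L^2$. The reason is
simple. On a line, bounded sets of $H^1$ are precompact for uniform
convergence, so the product passes to the limit on the lines where the
sequences stay bounded. The remaining lines are few by Chebyshev's inequality,
and they contribute little by the $L^2$ bound. With this lemma, all the
required properties of $\tQ$ follow from Egorov's theorem. The only fine
properties of Sobolev functions that we use concern the precise representative,
which is needed already to define $\tQ$.

Slicing combined with compactness on lines is a known device. It is used in
\cite{BCD,DOT,CO20}, and in the treatment of the singular part in \cite{Cri22},
which is the argument closest to ours. What we add is that the sliced integrals
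converge in measure and are equi-integrable. This identifies the whole limit
and makes the rest of the machinery unnecessary. Equi-integrability of a
product plays a similar role in the div--curl lemma of \cite{CDM}, which we do
not use. The time discretisation is the standard one of \cite{MT,MR}, and the
competitors in the stability argument are those of \cite{Cri16,Cri22}.

A second issue is that the work of the tractions is not weakly$^*$ continuous
in $BD$. We treat it in full in Lemmas~\ref{safe} and~\ref{trace}, adapting the
smoothing and the cut-off near the Neumann boundary of \cite{DDM}. No result of
\cite{Cri22} is used.

\section{Preliminaries}\label{sec2}

\noindent\textbf{The reference configuration.}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded connected open set with
Lipschitz boundary and outer normal $\nu$. We assume that
\begin{equation}\label{BC}\tag{BC}
\begin{gathered}
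\dod\ne\emptyset\text{ and }\don\text{ are disjoint relatively open subsets of }
\partial\Omega,\\
\hn\big(\partial\Omega\setminus(\dod\cup\don)\big)=0.
\end{gathered}
\end{equation}
We set $\OD:=\Omega\cup\dod$, $\Sigma:=\partial\Omega\setminus\dod$ and
$U:=\R^n\setminus\Sigma$. Then $\Sigma$ is compact and
$U\cap\overline\Omega=\OD$. The \emph{Dirichlet case} is the case
$\Sigma=\emptyset$.

\medskip\noindent\textbf{Mathematical preliminaries.}
We write $\|\cdot\|_r$ for $L^r$ norms and $\|\cdot\|_1$ also for the norm of
the space $M_b$ of bounded Radon measures. The symbols $\wedge$, $\vee$ and
$\odot$ denote minimum, maximum and symmetrised tensor product. The space
$BD(\Omega)$ consists of the $v\in L^1(\Omega;\R^n)$ whose symmetric gradient
$\EE v$ is a bounded measure. A sequence converges weakly$^*$ in $BD(\Omega)$
if it is bounded and converges in $L^1$. We use the following classical facts.

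\begin{itemize}
\item[(P1)] (\cite[Chapter~II]{Tem}, \cite{Bab}.) The space $BD(\Omega)$ embeds
continuously in $L^{n/(n-1)}$ and compactly in $L^1$. There is a bounded trace
operator into $L^1(\partial\Omega;\R^n)$, for which Green's formula holds with
test fields in $C^1(\overline\Omega)$. Moreover
$\|v\|_{BD}\le C(\|v\|_{L^1(\dod)}+\|\EE v\|_1)$.

\item[(P2)] (\cite[Section~3]{ACD}.) Let $\xi$ be a unit vector and
$Q=Q'\times I$ an open cube, in orthonormal coordinates $(y,s)$ whose last
direction is $\xi$. If $v\in BD(Q)$, then $v^y:=v(y,\cdot)\cdot\xi$ is in
$BV(I)$ for a.e.\ $y$, we have $\int_{Q'}|\DD v^y|(I)\dd y\le|\EE v|(Q)$, and
\[
\int_Q\zeta\dd(\EE v\,\xi\cdot\xi)=\int_{Q'}\int_I\zeta(y,\cdot)\dd\DD v^y\dd y
\]
for every bounded Borel function $\zeta$. In particular $\EE v$ vanishes on
$\hn$-null sets.

\item[(P3)] (\cite[Sections~4.7--4.9]{EG}.) If $\alpha\in H^1(\R^n)$, then
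$\hn$-a.e.\ point $x$ is a Lebesgue point of $\alpha$; we call $\wt\alpha(x)$
the Lebesgue value. In the notation of (P2), for a.e.\ $y$ the function
$\alpha^y:=\wt\alpha(y,\cdot)$ is continuous and lies in $H^1(I)$, with
derivative $\nabla\alpha(y,\cdot)\cdot\xi$.

\item[(P4)] (Reshetnyak, \cite[Theorem~2.38]{AFP}.) If
$h\colon U\times\M\to[0,+\infty]$ is lower semicontinuous, and convex and
positively $1$-homogeneous in the second variable, then
$q\mapsto\int_U h(x,\mathrm dq/\mathrm d|q|)\dd|q|$ is sequentially weakly$^*$
lower semicontinuous.

\item[(P5)] (Helly, \cite[Lemma~7.2]{DDM}.) A sequence of maps from $[0,T]$
into the dual of a separable Banach space, with uniformly bounded values and
variations, has a subsequence converging weakly$^*$ at every time.
\end{itemize}

Functions $\alpha\in H^1(\Omega)$ are extended to $\R^n$ by a fixed bounded
linear operator. At a Lebesgue point $x\in\overline\Omega$, the value
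$\wt\alpha(x)$ is the limit of the averages of $\alpha$ on $B_r(x)\cap\Omega$.
So, up to $\hn$-null sets, $\wt\alpha$ is the quasicontinuous representative in
$\Omega$ and the trace on $\partial\Omega$, and $\beta\le\alpha$ in $\Omega$
implies $\wt\beta\le\wt\alpha$ in $\overline\Omega$.

\medskip\noindent\textbf{The admissible strains.}
For $w\in H^1(\R^n;\R^n)$, the set $\A(w)$ consists of the triples
$(u,e,p)\in BD(\Omega)\times L^2(\Omega;\M)\times M_b(\OD;\M)$ such that
\[
\EE u=e+p\ \text{ in }\Omega,\qquad p=(w-u)\odot\nu\,\hn\ \text{ on }\dod.
\]
Thus $(u,e,p)\in\A(w)$ if and only if $(u-w,e-\EE w,p)$ belongs to the linear
space $\A(0)$. By (P1), a triple $(v,\eta,p)$ is in $\A(0)$ if and only if its
extension by zero satisfies
\begin{equation}\label{ext}
\EE v=\eta+p\quad\text{in }U,
\end{equation}
and in this case
\begin{equation}\label{poinc}
\|v\|_{BD}\le C(\|\eta\|_2+\|p\|_1).
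\end{equation}
Weak convergence in $\A(0)$ means weak$^*$, weak and weak$^*$ convergence of
the three components. Since \eqref{ext} passes to the limit, every bounded
sequence in $\A(0)$ has a subsequence converging weakly in $\A(0)$.

\medskip\noindent\textbf{The internal energy.}
In \eqref{F} we have $\QQ(e):=\frac12\int_\Omega\C e:e\dd x$, and we assume that
\begin{gather}
D\colon L^1(\Omega)\to[0,+\infty)\text{ is continuous},\label{D}\tag{D}\\
\C\text{ is a symmetric positive definite operator on }\M.\label{C}\tag{$\C$}
\end{gather}
The hardening tensors $\C_1(a)$, $a\in[0,1)$, are linear operators on $\M$.
Only their quadratic forms enter the energy, so we take them symmetric. Let
$\gamma(a)$ be the least eigenvalue of $\C_1(a)$, and $\gamma(1):=+\infty$. We
assume that
\begin{equation}\label{C1}\tag{$\C_1$}
\begin{gathered}
\C_1\text{ is continuous on }[0,1)\text{ and nondecreasing as a quadratic form},\\
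\C_1(0)=0,\qquad\gamma(a)>0\text{ for }a>0,\qquad
\lim_{a\to1^-}\gamma(a)=+\infty.
\end{gathered}
\end{equation}
Let $\alpha\in H^1(\Omega;[0,1])$ and let $p$ be the last component of an
admissible triple. We denote by $p^s$ its singular part. In Lebesgue integrals,
in $L^2$ spaces and in a.e.\ statements, $p$ stands for the density of its
absolutely continuous part. If
\begin{equation}\label{dom}
|p^s|(\{\wt\alpha>0\})=0\qquad\text{and}\qquad p=0\ \text{ a.e.\ in }\{\alpha=1\},
\end{equation}
we set
\[
\tQ(\alpha,p):=\int_{\{\alpha<1\}}\C_1(\alpha)p:p\dd x,
\]
and we read $\sqrt{\C_1(\alpha)}\,p$ as zero on $\{\alpha=1\}$. Otherwise
$\tQ(\alpha,p):=+\infty$. Condition \eqref{dom} is meaningful by (P2), (P3) and
\eqref{ext}. Note that $\tQ$ is nondecreasing in $\alpha$, that
$\tQ(0,\cdot)=0$, and that $\tQ(\alpha,\cdot)$ is a quadratic form on the
linear space where it is finite.

\medskip\noindent\textbf{The plastic dissipation.}
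We assume that, for some $r_H>0$,
\begin{equation}\label{K}\tag{K}
K\subset\M\text{ is closed and convex, and contains }\{|\sigma|\le r_H\}.
\end{equation}
Its support function $H(\xi):=\sup_{\sigma\in K}\sigma:\xi$ may take the value
$+\infty$. For $q\in M_b(\OD;\M)$ let $H(q)$ be the measure
$H(\mathrm dq/\mathrm d|q|)\,|q|$, and let $\HH(q)$ be its total mass. Then
$\HH$ is subadditive and $\HH(q)\ge r_H\|q\|_1$. The dissipation
\[
\VH(p;s,t):=\sup\Big\{\sum_{j=1}^J\HH\big(p(s_j)-p(s_{j-1})\big)\colon
s=s_0\le\dots\le s_J=t\Big\}
\]
is therefore additive over adjacent intervals, and it bounds $r_H$ times the
variation of $p$.

\medskip\noindent\textbf{The loading.}
The boundary displacement, the body force and the traction satisfy
\begin{equation}\label{Load}\tag{Load}
\begin{gathered}
w\in AC([0,T];H^1(\R^n;\R^n)),\qquad f\in AC([0,T];L^n(\Omega;\R^n)),\\
g\in AC([0,T];L^\infty(\don;\R^n)),
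\end{gathered}
\end{equation}
and $\langle\LL(t),v\rangle:=\int_\Omega f(t)\cdot v\dd x+\int_{\don}g(t)\cdot
v\dd\hn$. The functional $\dot\LL$ is defined in the same way from $\dot f$ and
the weak$^*$ derivative $\dot g$. The function
\[
m(t):=\|\dot w(t)\|_{H^1}+\|\dot f(t)\|_n+\|\dot g(t)\|_\infty
\]
is integrable on $(0,T)$; see \cite[Theorem~7.1]{DDM}.

The \emph{safe load condition} requires a constant $\tau_0>0$ and a bounded map
$\varrho\colon[0,T]\to L^n(\Omega;\M)$ such that, for every $t$,
\begin{equation}\label{SL}\tag{SL}
\begin{gathered}
-\diver\varrho(t)=f(t)\text{ in }\Omega,\qquad\varrho(t)\nu=g(t)\text{ on }\don,\\
\varrho(t)\in K_0:=\{\sigma\colon\sigma+\tau\in K\text{ for all }|\tau|\le\tau_0\}
\ \text{ a.e.\ in }\Omega,\\
\varrho(t)\in L^\infty(\Omega;\M)\quad\text{if }\Sigma\neq\emptyset.
\end{gathered}
\end{equation}
The first line means that $\int_\Omega\varrho(t):\EE\psi\dd x
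=\langle\LL(t),\psi\rangle$ for all $\psi\in C^1(\R^n;\R^n)$ vanishing near
$\partial\Omega\setminus\don$.

\medskip\noindent\textbf{The initial data.}
We assume that
\begin{equation}\label{IC}\tag{IC}
\alpha_0\in H^1(\Omega;[0,1]),\text{ and }(\alpha_0,u_0,e_0,p_0)
\text{ satisfies (qs1) at }t=0.
\end{equation}

\begin{rem}
The assumptions of \cite{Cri22} imply the ones above. There $\varrho$ is also
absolutely continuous in time and, in the presence of a Neumann boundary,
satisfies $|\varrho(t):p|\le C|p|$ for all $p$, which gives the last line of
\eqref{SL}. The inequality in (qs0) is printed the other way round in the arXiv
version of \cite{Cri22}; the text and the proof there show that $\alpha$ is
meant to be nonincreasing.
\end{rem}

\noindent\textbf{Reduction to a fixed state space.}
We use the unknowns $v=u-w(t)$ and $\eta=e-\EE w(t)$. A \emph{state} is an
element $z=(\alpha,v,\eta,p)$ of $Z:=H^1(\Omega;[0,1])\times\A(0)$, and
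$z_k\wto z$ means weak convergence in both factors. The initial state is $z_0$.
We set
\begin{align*}
\E(t,z)&:=\F(\alpha,\eta+\EE w(t),p)-\langle\LL(t),v+w(t)\rangle,\\
P(t,z)&:=\langle\C(\eta+\EE w(t)),\EE\dot w(t)\rangle
-\langle\dot\LL(t),v+w(t)\rangle-\langle\LL(t),\dot w(t)\rangle,\\
N(z)&:=1+\|\nabla\alpha\|_2^2+\|\eta\|_2^2+\|p\|_1+\tQ(\alpha,p).
\end{align*}
If $N(z)<+\infty$, then by \eqref{Load} and \eqref{poinc}
\begin{equation}\label{power}
\E(t,z)-\E(s,z)=\int_s^tP(r,z)\dd r,\qquad|P(t,z)|\le C\,m(t)N(z).
\end{equation}
We call $z$ \emph{stable at $t$} if $\E(t,z)\le\E(t,\hat z)+\HH(q-p)$ for all
states $\hat z=(\beta,\hat v,\hat\eta,q)$ with $\beta\le\alpha$. Testing with
$\hat z=(0,v,\eta,p)$ shows that a stable state has finite energy. In these
terms (qs1) says that $z(t)$ is stable at $t$, and the identity in (qs2) reads
\begin{equation}\label{EB}\tag{EB}
\E(t,z(t))+\VH(p;0,t)=\E(0,z_0)+\int_0^tP(s,z(s))\dd s.
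\end{equation}

\section{The incremental problem and the discrete evolutions}

For $k\ge1$ let $t_k^i:=iT/k$ and $z_k^0:=z_0$. For $i=1,\dots,k$ we want to
choose $z_k^i$ as a solution of
\begin{equation}\label{inc}
\min\big\{\E(t_k^i,z)+\HH(p-p_k^{i-1})\colon z\in Z,\ \alpha\le\alpha_k^{i-1}\big\}.
\end{equation}
We study first the hardening term and then the loading. The following lemma is
the core of the paper.

\begin{lemma}\label{key}
Let $\alpha_k\wto\alpha$ in $H^1(\R^n)$, let $v_k\to v$ weakly$^*$ in $BD(U)$,
and let $\phi\colon\R\to\R$ be bounded and continuous. Suppose that
\[
\phi(\wt\alpha_k)\,\EE v_k=h_k\dd x,\qquad h_k\wto h\ \text{ in }L^2(U;\M).
\]
Then $\phi(\wt\alpha)\,\EE v=h\dd x$.
\end{lemma}

\begin{proof}
A symmetric matrix is determined by its quadratic form. By a partition of unity
it is therefore enough to prove that
\begin{equation}\label{goal}
\int_Q\varphi\,\phi(\wt\alpha)\dd(\EE v\,\xi\cdot\xi)
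=\int_Q\varphi\,h\xi\cdot\xi\dd x
\end{equation}
for every unit vector $\xi$, every cube $Q=Q'\times I\Subset U$ as in (P2), and
every $\varphi\in C_c(Q)$. For a.e.\ $y\in Q'$ let
\[
F_k(y):=\int_I\varphi(y,\cdot)\,\phi(\alpha_k^y)\dd\DD v_k^y,\qquad
F(y):=\int_I\varphi(y,\cdot)\,\phi(\alpha^y)\dd\DD v^y.
\]
By (P2), the left-hand side of \eqref{goal} is $\int_{Q'}F\dd y$. Applying (P2)
to $\varphi\,\phi(\wt\alpha_k)$ times an arbitrary bounded Borel function of
$y$, we also get
\[
F_k(y)=\int_I(\varphi\,h_k\xi\cdot\xi)(y,s)\dd s\quad\text{for a.e.\ }y.
\]
So $F_k$ is bounded in $L^2(Q')$, and $\int_{Q'}F_k\dd y$ tends to the
right-hand side of \eqref{goal}. By Vitali's theorem, it remains to show that
$F_k\to F$ in measure along a subsequence.

Choose the subsequence so that $\alpha_k^y\to\alpha^y$ and $v_k^y\to v^y$ in
$L^1(I)$ for a.e.\ $y$, and set
\[
M_k(y):=\|\alpha_k^y\|_{H^1(I)}^2+|\DD v_k^y|(I).
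\]
By (P2) and (P3), $\int_{Q'}M_k\dd y\le C$. Fix $\lambda>0$ and a point $y$
outside the null sets met so far. Along any sequence of indices with
$M_k(y)\le\lambda$, we have $\alpha_k^y\to\alpha^y$ uniformly and
$\DD v_k^y\to\DD v^y$ weakly$^*$, hence $F_k(y)\to F(y)$. This proves that
\[
(F_k-F)\,\chi_{\{M_k\le\lambda\}}\to0\quad\text{a.e.\ in }Q'.
\]
The set $\{M_k>\lambda\}$ has measure at most $C/\lambda$, and $\lambda$ is
arbitrary. Hence $F_k\to F$ in measure.
\end{proof}

\begin{thm}\label{lsc}
Let $z_k\wto z$ in $Z$, with $\tQ(\alpha_k,p_k)\le C$ for all $k$.
\begin{itemize}
\item[(i)] Let $G\subset\{\alpha>0\}$ be measurable, and let $A_k$, $A$ be
measurable fields of linear operators on $\M$ with $A_k\to A$ in measure on
$G$. If $A_kp_k$ is bounded in $L^2(G)$, then $A_kp_k\wto Ap$ in $L^2(G)$.
\item[(ii)] The pair $(\alpha,p)$ satisfies \eqref{dom}, and
$\tQ(\alpha,p)\le\liminf_k\tQ(\alpha_k,p_k)$.
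\item[(iii)] If $\tQ(\alpha_k,p_k)\to\tQ(\alpha,p)$, then
$\sqrt{\C_1(\alpha_k)}\,p_k\to\sqrt{\C_1(\alpha)}\,p$ in $L^2(\Omega)$.
\end{itemize}
\end{thm}

\begin{proof}
Let $\phi:=\gamma\wedge1$ on $[0,1]$, extended by constants to $\R$. This
function is continuous, $\phi(0)=0$, and $0<\phi^2\le\gamma$ on $(0,1]$. By
\eqref{dom} and the bound on $\tQ$, the measures $\phi(\wt\alpha_k)p_k$ are
absolutely continuous, with densities bounded in $L^2$. Also
$\phi(\alpha_k)\eta_k\wto\phi(\alpha)\eta$ in $L^2$, since
$\phi(\alpha_k)\to\phi(\alpha)$ boundedly in measure. In view of \eqref{ext},
Lemma~\ref{key} shows that every weak $L^2$ cluster point of
$\phi(\alpha_k)p_k$ is equal to the measure $\phi(\wt\alpha)p$. Therefore
\begin{equation}\label{weak}
|p^s|(\{\wt\alpha>0\})=0,\qquad
\phi(\alpha_k)p_k\wto\phi(\alpha)p\ \text{ in }L^2(\Omega).
\end{equation}

(i) Consider a subsequence along which $A_kp_k$ has a weak limit in $L^2(G)$,
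and $A_k\to A$, $\alpha_k\to\alpha$ a.e.\ in $G$. By Egorov's theorem, almost
all of $G$ is covered by countably many sets on which $A_k/\phi(\alpha_k)$
converges uniformly to $A/\phi(\alpha)$ and this limit is bounded. On each of
these sets \eqref{weak} gives $A_kp_k\wto Ap$. So the weak limit is $Ap$.

(ii) For $\lambda>0$, apply (i) on $G=\{\alpha=1\}$ with the scalars
$A_k=\sqrt{\gamma(\alpha_k)\wedge\lambda}$, which tend to $\sqrt\lambda$ in
measure. We get $\lambda\int_{\{\alpha=1\}}|p|^2\dd x\le C$ for every
$\lambda$. Together with \eqref{weak}, this proves \eqref{dom}. Next apply (i)
with $A_k=\chi_{\{\alpha_k<1\}}\sqrt{\C_1(\alpha_k)}$ to obtain
\[
b_k:=\sqrt{\C_1(\alpha_k)}\,p_k\wto b:=\sqrt{\C_1(\alpha)}\,p\quad\text{in }
L^2(\{0<\alpha<1\}).
\]
Since $b$ vanishes outside $\{0<\alpha<1\}$, it follows that
$b\in L^2(\Omega)$ and $\int_\Omega b_k:b\dd x\to\|b\|_2^2$. Hence
\[
\tQ(\alpha_k,p_k)-\tQ(\alpha,p)=\|b_k\|_2^2-\|b\|_2^2=\|b_k-b\|_2^2+o(1).
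\]
This completes the proof of (ii) and also proves (iii).
\end{proof}

We now turn to the loading.

\begin{lemma}\label{safe}
For every $t$, the functional $(v,\eta,q)\mapsto\HH(q)-\langle\LL(t),v\rangle$
is sequentially weakly lower semicontinuous on $\A(0)$, and
\begin{equation}\label{coer0}
\HH(q)-\langle\LL(t),v\rangle\ge\tau_0\|q\|_1-\langle\varrho(t),\eta\rangle.
\end{equation}
\end{lemma}

\begin{proof}
We omit $t$ from the notation.

\emph{Step 1: smoothing of $\varrho$.} Since $\Omega$ is Lipschitz, there are a
finite smooth partition of unity $(\theta_i)$ on $\overline\Omega$ and vectors
$a_i$ such that $B_{1/j}(x+a_i/j)\subset\Omega$ for
$x\in\overline\Omega\cap\operatorname{supp}\theta_i$ and $j$ large. With
standard mollifiers $\omega_j$ supported in $B_{1/j}$, let
\[
\varrho_j(x):=\sum_i\theta_i(x)\,(\varrho*\omega_j)(x+a_i/j).
\]
These fields are smooth on $\overline\Omega$ and take values in the closed
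convex set $K_0$. We have $\varrho_j\to\varrho$ and $\diver\varrho_j\to-f$ in
$L^n(\Omega)$, the latter because $\sum_i\nabla\theta_i=0$. If
$\Sigma\ne\emptyset$, then $|\varrho_j|\le\|\varrho\|_\infty$, and so
$\varrho_j\nu\to g$ weakly$^*$ in $L^\infty(\don)$. Indeed, by the divergence
theorem the convergence holds against the test fields $\psi$ of \eqref{SL}, and
these are dense in $L^1(\don)$.

For $(v,\eta,q)\in\A(0)$ and $\varphi\in C^1(\overline\Omega)$, Green's formula
gives
\begin{multline*}
\int_{\OD}\varphi\varrho_j:\mathrm dq=-\int_\Omega\varphi v\cdot\diver\varrho_j\dd x
+\int_{\don}\varphi v\cdot\varrho_j\nu\dd\hn\\
-\int_\Omega\varrho_j:(\varphi\eta+\nabla\varphi\odot v)\dd x.
\end{multline*}
Since $v\in L^{n/(n-1)}(\Omega)$ has an integrable trace, we obtain
\begin{equation}\label{green}
\lim_j\int_{\OD}\varphi\varrho_j:\mathrm dq=\langle\LL,\varphi v\rangle
-\int_\Omega\varrho:(\varphi\eta+\nabla\varphi\odot v)\dd x.
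\end{equation}
Now $\varrho_j:\xi+\tau_0|\xi|\le H(\xi)$ for all $\xi\in\M$, because
$\varrho_j\in K_0$. So \eqref{green} with $\varphi=1$ yields \eqref{coer0}.

\emph{Step 2: semicontinuity.} Let $(v_k,\eta_k,q_k)\wto(v,\eta,q)$, with
$\HH(q_k)<+\infty$. Then $v_k\wto v$ in $L^{n/(n-1)}$, so in the Dirichlet case
the claim follows from (P4). Otherwise take $\varphi\in C^1(\R^n;[0,1])$ equal
to $1$ on $\Sigma$. Then $\langle\LL,(1-\varphi)(v_k-v)\rangle\to0$, as this
term has no boundary part. Applying \eqref{green} to
$(v_k-v,\eta_k-\eta,q_k-q)$, we find
\begin{align*}
\langle\LL,v_k-v\rangle&=\lim_j\int_{\OD}\varphi\varrho_j:\mathrm d(q_k-q)+o(1)\\
&\le\int_{\OD}\varphi\dd H(q_k)+\|\varrho\|_\infty\int_{\OD}\varphi\dd|q|+o(1)
\end{align*}
as $k\to\infty$. Hence, by (P4),
\[
\liminf_k\big\{\HH(q_k)-\langle\LL,v_k-v\rangle\big\}\ge
\int_{\OD}(1-\varphi)\dd H(q)-\|\varrho\|_\infty\int_{\OD}\varphi\dd|q|.
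\]
As $\Sigma$ is compact and disjoint from $\OD$, we may let $\varphi$ decrease to
$0$ on $\OD$. The right-hand side then tends to $\HH(q)$.
\end{proof}

\begin{prop}\label{discrete}
The problems \eqref{inc} have solutions, and $z_k^i$ is stable at $t_k^i$. Let
$z_k(t):=z_k^i$, where $i$ is the largest index with $t_k^i\le t$. Then, for all
$t\in[0,T]$,
\begin{gather}
\E(t,z_k(t))+\VH(p_k;0,t)\le\E(0,z_0)+\int_0^tP(s,z_k(s))\dd s,\label{EIk}\\
N(z_k(t))+\VH(p_k;0,T)\le C,\label{bound}
\end{gather}
with $C$ independent of $k$ and $t$.
\end{prop}

\begin{proof}
Fix a state $\bar z$. Applying \eqref{coer0} to
$(v-\bar v,\eta-\bar\eta,p-\bar p)$ and using Young's inequality, we get
\begin{equation}\label{coer}
\E(t,z)+\HH(p-\bar p)\ge c\,N(z)-C_{\bar z}\quad\text{for all }t\text{ and }z,
\end{equation}
with $c>0$. For $\bar z=z_k^{i-1}$ and $t=t_k^i$, the left-hand side is the
functional in \eqref{inc}. It is finite at $\bar z$ by induction, and it is
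sequentially weakly lower semicontinuous by Theorem~\ref{lsc}(ii) and
Lemma~\ref{safe}. So a minimiser exists. It is stable because $\HH$ is
subadditive.

Comparing $z_k^i$ with $z_k^{i-1}$ and using \eqref{power}, we have
\[
\E(t_k^i,z_k^i)+\HH(p_k^i-p_k^{i-1})\le\E(t_k^{i-1},z_k^{i-1})
+\int_{t_k^{i-1}}^{t_k^i}P(s,z_k^{i-1})\dd s.
\]
Summing, and using \eqref{power} once more on the last incomplete interval, we
obtain \eqref{EIk}. Since $\VH(p_k;0,t)\ge\HH(p_k(t)-p_0)$, inequalities
\eqref{EIk}, \eqref{coer} with $\bar z=z_0$, and \eqref{power} give
\[
N(z_k(t))\le C+C\int_0^tm(s)N(z_k(s))\dd s.
\]
Gronwall's lemma bounds $N(z_k(t))$. Then $\E(T,z_k(T))$ is bounded from below,
and \eqref{EIk} bounds the dissipation.
\end{proof}

\section{The limit evolution}

In this section we let $k\to\infty$ and prove Theorem~\ref{main}.

\subsection{Compactness}
The functions $V_k(t):=\VH(p_k;0,t)+\|\alpha_0-\alpha_k(t)\|_1$ are uniformly
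bounded. Since $\alpha_k$ is nonincreasing, for $s\le t$ we have
\[
V_k(t)-V_k(s)=\VH(p_k;s,t)+\|\alpha_k(t)-\alpha_k(s)\|_1.
\]
We apply (P5) to $(V_k,\alpha_k,p_k)$, regarding $\alpha_k$ as a measure. By
\eqref{bound}, along a subsequence and for every $t$,
\[
V_k(t)\to V(t),\qquad\alpha_k(t)\wto\alpha(t)\text{ in }H^1(\Omega),\qquad
p_k(t)\to p(t)\text{ weakly}^*.
\]
Condition (qs0) passes to the limit, and (P4) gives
\begin{equation}\label{V}
\VH(p;s,t)+\|\alpha(t)-\alpha(s)\|_1\le V(t)-V(s)\quad\text{for }s\le t.
\end{equation}
In particular $p$ has bounded variation. The nondecreasing function $V$ is
continuous outside a countable set $S\subset[0,T]$.

\subsection{The stability condition}

\begin{thm}\label{stab}
Let $t_k\to t$ and $z_k\wto z$, with $z_k$ stable at $t_k$ and $N(z_k)$
bounded. Then $z$ is stable at $t$.
\end{thm}

\begin{proof}
By Theorem~\ref{lsc}, $z$ has finite energy. Let
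$\hat z=(\beta,\hat v,\hat\eta,q)$ have finite energy, with $\beta\le\alpha$.
Set $\beta_k:=\beta\wedge\alpha_k$, $r:=q-p$, and
\[
\hat z_k:=(\beta_k,\ v_k+\hat v-v,\ \eta_k+\hat\eta-\eta,\ p_k+r).
\]
Stability gives $0\le\E(t_k,\hat z_k)-\E(t_k,z_k)+\HH(r)$. So it is enough to
prove that
\begin{equation}\label{mrs}
\limsup_k\big\{\E(t_k,\hat z_k)-\E(t_k,z_k)\big\}\le\E(t,\hat z)-\E(t,z),
\end{equation}
which we do term by term.

The difference of the elastic energies is affine in $\eta_k+\EE w(t_k)$, and
that of the loading terms is $-\langle\LL(t_k),\hat v-v\rangle$. Both pass to
the limit. So do the terms in $D$, because $\beta_k\to\beta$ and
$\alpha_k\to\alpha$ in $L^1$. For the gradient terms we have
\[
\|\nabla\beta_k\|_2^2-\|\nabla\alpha_k\|_2^2
=\|\nabla\beta\|_2^2-\|\nabla(\beta\vee\alpha_k)\|_2^2.
\]
Since $\beta\vee\alpha_k\wto\alpha$ in $H^1$, the upper limit is at most
$\|\nabla\beta\|_2^2-\|\nabla\alpha\|_2^2$.

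It remains to treat $\tQ$. By monotonicity, $\tQ(\beta,r)$, $\tQ(\beta_k,r)$
and $\tQ(\beta_k,p_k)$ are finite. On $G:=\{0<\beta<1\}$ let
$B_k:=\sqrt{\C_1(\beta_k)}$ and $B:=\sqrt{\C_1(\beta)}$. Then $B_k\to B$ in
measure and $|B_kr|\le|Br|\in L^2(G)$, so $B_kr\to Br$ strongly in $L^2(G)$.
Also $\int_G|B_kp_k|^2\dd x\le\tQ(\alpha_k,p_k)$, so $B_kp_k\wto Bp$ in
$L^2(G)$ by Theorem~\ref{lsc}(i). Almost everywhere outside $G$, either
$\beta_k=\beta=0$, or $\beta=\alpha=1$ and $r=0$. Therefore
\begin{equation}\label{one}
\begin{split}
\tQ(\beta_k,p_k+r)-\tQ(\beta_k,p_k)&=\int_GB_kr:(B_kr+2B_kp_k)\dd x\\
&\to\int_GBr:(Br+2Bp)\dd x=\tQ(\beta,q)-\tQ(\beta,p).
\end{split}
\end{equation}
Next we apply Theorem~\ref{lsc}(i) on $G':=\{0<\alpha<1\}$ with
\[
A_k:=\chi_{\{\alpha_k<1\}}\sqrt{\C_1(\alpha_k)-\C_1(\beta_k)},\qquad
A:=\sqrt{\C_1(\alpha)-\C_1(\beta)}.
\]
Since $\int_{G'}|A_kp_k|^2\dd x\le\tQ(\alpha_k,p_k)-\tQ(\beta_k,p_k)\le C$, weak
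lower semicontinuity of the norm gives
\begin{equation}\label{two}
\liminf_k\big\{\tQ(\alpha_k,p_k)-\tQ(\beta_k,p_k)\big\}\ge
\int_{G'}|Ap|^2\dd x=\tQ(\alpha,p)-\tQ(\beta,p).
\end{equation}
Subtracting \eqref{two} from \eqref{one} completes the proof of \eqref{mrs}.
\end{proof}

A state which is stable at $t$ is determined by $\alpha$ and $p$. Indeed,
$(v,\eta)$ minimises $\QQ(\eta+\EE w(t))-\langle\LL(t),v\rangle$ on the affine
set where $(v,\eta,p)\in\A(0)$. Strict convexity of $\QQ$ determines $\eta$, and
then \eqref{poinc} determines $v$.

By \eqref{bound} and Theorem~\ref{stab}, the sequence $z_k(t)$ has weak cluster
points, and they are all stable at $t$. They have the same components
$\alpha(t)$ and $p(t)$, so they coincide. Hence, for every $t$,
\[
z_k(t)\wto z(t),\qquad z(t)\text{ is stable at }t,\qquad N(z(t))\le C.
\]
Clearly $z(0)=z_0$. Setting $u:=v+w$ and $e:=\eta+\EE w$, we have proved (qs1).

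\subsection{Weak continuity in time}
Traces are not weakly$^*$ continuous in $BD$, but the defect is controlled by
the plastic strain alone.

\begin{lemma}\label{trace}
If $(v_k,\eta_k,q_k)\wto0$ in $\A(0)$, then
\[
\limsup_k\|v_k\|_{L^1(\partial\Omega)}\le C\limsup_k\|q_k\|_1,
\]
with $C$ depending only on $\Omega$.
\end{lemma}

\begin{proof}
Let $\psi\in C^1(\R^n;[0,1])$ be equal to $1$ on $\partial\Omega$. The trace
inequality for $\psi v_k$ gives
\[
\|v_k\|_{L^1(\partial\Omega)}\le C\|q_k\|_1
+C\|\psi\|_{L^2(\Omega)}\|\eta_k\|_2+C_\psi\|v_k\|_1.
\]
Let $k\to\infty$, and then let $\|\psi\|_{L^2(\Omega)}\to0$.
\end{proof}

Let $t\notin S$ and $s\to t$. By \eqref{V}, $\alpha(s)\to\alpha(t)$ in $L^1$
and $p(s)\to p(t)$ in norm. By Theorem~\ref{stab} and the uniqueness just
proved, every weak cluster point of $z(s)$ equals $z(t)$. With
Lemma~\ref{trace}, we conclude that
\begin{equation}\label{cont}
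z(s)\wto z(t)\quad\text{and}\quad v(s)\to v(t)\text{ in }L^1(\partial\Omega)
\qquad\text{as }s\to t\notin S.
\end{equation}

\subsection{The energy balance}
Fix $t$. Given a partition $0=s_0<\dots<s_J=t$, for $s\in(s_{j-1},s_j]$ we write
$\underline s:=s_{j-1}$ and $\overline s:=s_j$.

\medskip\noindent\emph{The inequality $\ge$ in \eqref{EB}.}
We test the stability of $z(s_{j-1})$ with $z(s_j)$, use \eqref{power}, and sum
over $j$. This gives
\[
\E(t,z(t))+\VH(p;0,t)\ge\E(0,z_0)+\int_0^tP(s,z(\overline s))\dd s.
\]
Along a sequence of partitions with vanishing mesh, \eqref{cont} shows that each
term of $P(s,z(\overline s))$ tends to the corresponding term of $P(s,z(s))$ for
a.e.\ $s$. So these limits are measurable, and the inequality follows by
dominated convergence.

\medskip\noindent\emph{The inequality $\le$ in \eqref{EB}.}
Let $d_k:=v_k-v$. In \eqref{EIk} the internal energy is lower semicontinuous by
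Theorem~\ref{lsc}(ii), and the integral of $\langle\C\eta_k,\EE\dot w\rangle$
passes to the limit by dominated convergence. Hence
\[
\E(t,z(t))+\liminf_kR_k\le\E(0,z_0)+\int_0^tP(s,z(s))\dd s,
\]
where
\[
R_k:=\VH(p_k;0,t)-\langle\LL(t),d_k(t)\rangle
+\int_0^t\langle\dot\LL(s),d_k(s)\rangle\dd s.
\]
We have to show that $\liminf_kR_k\ge\VH(p;0,t)$. Fix a partition and denote by
$\Delta_j$ the increment from $s_{j-1}$ to $s_j$. Since $d_k(0)=0$, summation by
parts gives
\[
R_k\ge\sum_{j=1}^J\big\{\HH(\Delta_jp_k)-\langle\LL(s_j),\Delta_jd_k\rangle\big\}
+\int_0^t\langle\dot\LL(s),d_k(s)-d_k(\underline s)\rangle\dd s.
\]
By Lemma~\ref{safe}, the lower limit of the $j$-th term of the sum is at least
$\HH(\Delta_jp)$.

For fixed $s$, the function $d_k(s)-d_k(\underline s)$ is the first component of
a triple which tends weakly to $0$ in $\A(0)$. Its plastic component is
$p_k(s)-p_k(\underline s)-p(s)+p(\underline s)$, whose norm has upper limit at
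most $2(V(s)-V(\underline s))/r_H$. The body force contributes nothing in the
limit, so Lemma~\ref{trace} gives, for a.e.\ $s$,
\[
\limsup_k|\langle\dot\LL(s),d_k(s)-d_k(\underline s)\rangle|
\le C\,m(s)\big(V(\overline s)-V(\underline s)\big).
\]
These integrands are dominated by a multiple of $m$. By Fatou's lemma,
\[
\liminf_kR_k\ge\sum_{j=1}^J\HH(\Delta_jp)-C\,V(T)\max_j\int_{s_{j-1}}^{s_j}m\dd s.
\]
Refining the partition does not decrease the sum and makes the last term
arbitrarily small. So $\liminf_kR_k\ge\VH(p;0,t)$, and (qs2) is proved.

\subsection{Strong continuity in time}
Let $t\notin S$ and $s\to t$. By \eqref{EB} and \eqref{V},
$\E(s,z(s))\to\E(t,z(t))$. By \eqref{cont} and \eqref{D}, the loading term and
$D(\alpha(s))$ converge as well. Hence the sum of
\[
\QQ(e(s)),\qquad\|\nabla\alpha(s)\|_2^2,\qquad\tQ(\alpha(s),p(s))
\]
tends to its value at $t$. Each of the three terms is lower semicontinuous, so
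each of them converges. Together with weak convergence, this gives
$e(s)\to e(t)$ in $L^2$ and $\alpha(s)\to\alpha(t)$ in $H^1$.
Theorem~\ref{lsc}(iii) gives the convergence of $\sqrt{\C_1(\alpha(s))}\,p(s)$
in $L^2$. We already know that $p(s)\to p(t)$ in norm, and then
$u(s)\to u(t)$ in $BD(\Omega)$ by \eqref{poinc}. The proof of
Theorem~\ref{main} is complete. \qed

\end{document}
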